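\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\bb}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Gaussian comparison theorems for permanental sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U$ be the potential of a transient symmetric Markov process on $\N$, let $\eta$ be the Gaussian sequence with covariance $U$, and suppose that $\limsup_j\eta_j/(2\phi_j)^{1/2}=1$ almost surely. For an excessive function $f$, let $\wt X_\al$ be the $\al$-permanental sequence with kernel $U_{j,k}+f_k$. We prove that for every $\al>0$,
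\[
\limsup_{j\to\infty}\frac{\wt X_{\al,j}}{\phi_j}=1\quad a.s.\qquad\Longleftrightarrow\qquad f_j=o(\phi_j).
\]
This removes from a theorem of Marcus and Rosen both the restriction $\al\ge1/2$ and the hypothesis on the inverses of the finite sections of $U$.

We then drop symmetry and prove a majorizing measure theorem for permanental sequences. For every kernel whose finite sections are inverse $M$-matrices, an explicit Gaussian sequence decides whether the permanental sequence is bounded, and gives its upper limits up to absolute constant factors. An example shows that these factors cannot be dispensed with.
\end{abstract}

\section{Introduction}

Let $T$ be a finite set and $\al>0$. A non-negative random vector $X_\al=\{X_{\al,j},j\in T\}$ is called $\al$-permanental with kernel $K$ when
\begin{equation}\label{def}
E\exp\Big(-\sum_{j\in T}s_jX_{\al,j}\Big)=|I+KS|^{-\al},\qquad s\in\R_+^T,
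\end{equation}
where $S$ is the diagonal matrix with entries $s_j$. A sequence indexed by $\N=\{1,2,\ldots\}$ is $\al$-permanental with kernel $K$ when its restriction to each finite $T$ is $\al$-permanental with kernel $K_T=\{K_{j,k};j,k\in T\}$. If $\eta$ is a centered Gaussian sequence with covariance $K$, then $\{\eta_j^2/2\}$ is $1/2$-permanental with kernel $K$.

By an $M$-matrix we mean an invertible matrix with non-positive off-diagonal entries and a non-negative inverse. We call $K$ an \emph{$M$-kernel} if every $K_T$ is the inverse of an $M$-matrix, and we write $K_T^{-1}$ for $(K_T)^{-1}$. An $M$-kernel determines an $\al$-permanental sequence for all $\al>0$; see Eisenbaum and Kaspi \cite{EK}. The basic examples are the potential densities of transient Markov processes, symmetric or not \cite[Lemma A.1]{MRnec}.

Let $U$ be an $M$-kernel. We say that a pair $(g,f)$ of non-negative sequences is \emph{admissible} for $U$ if
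\begin{equation}\label{adm}
U_T^{-1}g_T\ge0\quad\mbox{and}\quad f_T^\top U_T^{-1}\ge0\qquad\mbox{for all finite }T.
\end{equation}
In this case
\begin{equation}\label{tilde}
\wt U_{j,k}=U_{j,k}+g_jf_k
\end{equation}
is again an $M$-kernel (Lemma \ref{rankone}). We denote the permanental sequences with kernels $U$ and $\wt U$ by $X_\al$ and $\wt X_\al$. Throughout, $\phi=\{\phi_j\}$ is a strictly positive sequence.

Marcus and Rosen \cite{MR} take for $U$ the potential density of a symmetric transient Borel right process on $\N$, for $f$ a finite excessive function, and $g\equiv1$. Such a pair is admissible; see Section \ref{s2}. Let $\eta$ be the Gaussian sequence with covariance $U$. Their main result, \cite[Theorem 1.2]{MR}, assumes that
\begin{equation}\label{gauss}
\limsup_{j\to\infty}\frac{\eta_j}{(2\phi_j)^{1/2}}=1\qquad a.s.,
\end{equation}
that $f_j=o(\phi_j)$, and that
\begin{equation}\label{cond}
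\lim_{l\to\infty}\ \sup_{n}\ \one^\top U_{T(l,n)}^{-1}f_{T(l,n)}=0,\qquad T(l,n)=\{l+1,\ldots,l+n\}.
\end{equation}
Its conclusion is that for $\al\ge1/2$,
\begin{equation}\label{concl}
\limsup_{j\to\infty}\frac{\wt X_{\al,j}}{\phi_j}=1\qquad a.s.
\end{equation}
Condition (\ref{cond}) makes the tail of $\wt X_\al$ close in total variation to a sequence with a symmetric kernel. In \cite{MR} it is checked separately for each family of chains, and the indices $\al<1/2$ are reached by further arguments in particular cases. Later work on kernels of the form (\ref{tilde}) gives exact laws for $\al=k/2$ under smoothness conditions \cite{MRLIL}, and upper and lower bounds for all $\al$ that in general do not match \cite{MRzero}.

\subsection{General results}

Our first theorem settles the case in which $U$ is symmetric.

\begin{theorem}\label{A}
Let $U$ be a symmetric $M$-kernel that satisfies (\ref{gauss}), let $(g,f)$ be admissible, and let $\al>0$. Then (\ref{concl}) holds if and only if $f_jg_j=o(\phi_j)$.
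\end{theorem}

When $U$ is not symmetric there is no sequence $\eta$. An exact law for $U$ at a single index nevertheless passes to $\wt U$ and to all indices.

\begin{theorem}\label{B}
Let $U$ be any $M$-kernel and let $(g,f)$ be admissible with $f_jg_j=O(U_{j,j})$. If $\limsup_jX_{\bb,j}/\phi_j=1$ almost surely for some $\bb>0$, then (\ref{concl}) holds for all $\al>0$.
\end{theorem}

The hypothesis on $(g,f)$ holds when $U$ is a potential density, $g\equiv1$, and $f_k=\sum_jh_jU_{j,k}$ with $h\in\ell_1^+$, since then $f_k\le\|h\|_1U_{k,k}$. Theorems \ref{A} and \ref{B} are proved in Section \ref{s4}.

It remains to ask whether the growth of a permanental sequence with an arbitrary $M$-kernel $K$ can be read off from a Gaussian sequence. Let $\zeta$ be the centered Gaussian sequence with
\begin{equation}\label{zeta}
E(\zeta_j\zeta_k)=\frac{K_{j,k}K_{k,j}}{(K_{j,j}K_{k,k})^{1/2}}.
\end{equation}
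It exists because, by (\ref{def}), the right-hand side is the covariance of $\{X_{1,j}/K_{j,j}^{1/2}\}$. We call $\zeta$ the Gaussian sequence attached to $K$.

\begin{theorem}\label{C}
There are absolute constants $0<c<C<\infty$, and constants $C_\al$ that depend only on $\al$, with the following property. Let $K$ be an inverse $M$-matrix on a finite set $T$, let $X_\al$ have kernel $K$, and set
\[
m=E\max_{j\in T}|\zeta_j|,\qquad\si=\max_{j\in T}K_{j,j}^{1/2}.
\]
Then for all $\al>0$,
\begin{equation}\label{mm}
E\Big(\max_{j\in T}X_{\al,j}^{1/2}-Cm\Big)_+\le C_\al\si,\qquad
E\Big(cm-\max_{j\in T}X_{\al,j}^{1/2}\Big)_+\le C_\al\si.
\end{equation}
\end{theorem}

\begin{theorem}\label{D}
Let $U$ be any $M$-kernel, let $\zeta$ be attached to $U$, and let $\al>0$.
\begin{itemize}
\item[(i)] Either $X_\al$ and $\zeta$ are both bounded almost surely, or both are unbounded almost surely.
\item[(ii)] Let $(g,f)$ be admissible, with $U_{j,j}+f_jg_j=o(\phi_j)$. Then $\limsup_j\zeta_j^2/\phi_j$ is almost surely equal to a constant $\lambda\in[0,\infty]$, and
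\begin{equation}\label{twosided}
c'\lambda\le\limsup_{j\to\infty}\frac{\wt X_{\al,j}}{\phi_j}\le C'\lambda\qquad a.s.,
\end{equation}
where $0<c'<C'<\infty$ are absolute constants.
\end{itemize}
\end{theorem}

Apart from the fact that $C$ does not depend on $\al$, the upper bound in (\ref{mm}) follows from the work of Marcus and Rosen \cite{MRejp}, who show that $X_\al^{1/2}$ is subgaussian. The new part is the lower bound. For symmetric $K$ and $\al=1/2$ it reduces to a Gaussian comparison. Without symmetry, the closest results that we know are the Sudakov type conditions for unboundedness in \cite{MRnec}, which involve the diagonal of $K^{-1}$, and the criterion for potentials of L\'evy processes in \cite{MRlevy}. Theorems \ref{C} and \ref{D} are proved in Sections \ref{s6} and \ref{s7}.

The next example shows that $c'=C'$ is impossible in (\ref{twosided}). This remains so if $\zeta$ is replaced by anything else that is determined by the two-dimensional distributions of $X_\al$.

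\begin{example}
Fix $0<p<1$. Let $K_{j,k}=1$ for $j\le k$ and $K_{j,k}=p$ for $j>k$. On any $n\ge2$ points, $K_T^{-1}=(I-P)/(1-p)$, where the non-zero entries of $P$ are $P_{i,i+1}=1$ and $P_{n,1}=p$. Thus $K$ is an $M$-kernel, and
\[
|I+K_TS|^{-\al}=\Big(\frac{(1-p)z}{1-pz}\Big)^\al,\qquad z=\prod_{j\in T}\frac1{1+(1-p)s_j}.
\]
Expanding in powers of $z$, we see that there is a negative binomial variable $N$, given which the $X_{\al,j}/(1-p)$ are independent gamma variables of shape $\al+N$. By the Borel--Cantelli lemmas, $\limsup_jX_{\al,j}/\log j=1-p$ almost surely.

The symmetric kernel $(1-\sqrt p\,)1_{\{j=k\}}+\sqrt p$ has the same diagonal and the same products $K_{j,k}K_{k,j}$. It therefore has the same two-dimensional distributions and the same $\zeta$. By Theorem \ref{A}, the upper limit for this kernel is $1-\sqrt p$.
\end{example}

One question is left open. When $U$ is not symmetric and $f_jg_j$ is $o(\phi_j)$ but not $O(U_{j,j})$, we know that passing from $U$ to $\wt U$ preserves the upper limit only up to the constants in (\ref{twosided}). We do not know whether it preserves it exactly.

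\begin{remark}\label{general}
The proofs of Theorems \ref{A} and \ref{B} make no use of the order of $\N$. They apply to any countable index set with a decreasing sequence of non-empty subsets $T_l$, when $\limsup$ means $\lim_l\sup_{T_l}$ and $o(\cdot)$ is understood in the same way.
\end{remark}

\subsection{Applications}

We give three consequences of Theorem \ref{A}, all with $g\equiv1$.

\emph{Autoregressive sequences.} Let $U$ be the covariance of the Gaussian autoregressive sequence with coefficients $p_1\ge\cdots\ge p_k>0$, $\sum p_l=1$, studied in \cite[Theorems 1.9 and 1.10]{MR}. It is shown there that (\ref{gauss}) holds with $\phi_j\sim(\sum lp_l)^{-2}j\log\log j$. Hence
\[
\limsup_{j\to\infty}\frac{\wt X_{\al,j}}{j\log\log j}=\Big(\sum_{l=1}^klp_l\Big)^{-2}\qquad a.s.
\]
for all $\al>0$ and all excessive $f$ with $f_j=o(j\log\log j)$. Since $U_{j,j}\le j$, this includes all $f=Uh$ with $h\in\ell_1^+$. For $\al<1/2$ Marcus and Rosen need $f_j=o(j^{1/2})$, a restriction that they expected to be unnecessary.

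\emph{Birth and death processes.} Let $U_{j,k}=s_j\wedge s_k$, where $0<s_j\uparrow\infty$ strictly. By Koval's theorem, as used in \cite[Section 2]{MR}, (\ref{gauss}) holds with
\[
\phi_j\sim s_j\log\Big(\sum_{i<j}1\wedge\log(s_{i+1}/s_i)\Big).
\]
Every finite excessive function is $O(s_j)$ by \cite[Section 2]{MR}, and $s_j=o(\phi_j)$. So (\ref{concl}) holds for all of them, and not only for potentials as in \cite[Theorem 1.6]{MR}. For $f_j=s_j$ the quantity in (\ref{cond}) is identically $1$.

\emph{Processes that vanish at zero.} In \cite{MRzero}, $u$ is the potential density of a symmetric L\'evy process or diffusion killed at $0$, and $f=\int u(\cdot,v)\,d\mu(v)$ for a finite measure $\mu$. For four families of continuous permanental processes with kernel $u(s,t)+f(t)$ it is proved there that
\[
1\le\limsup_{t\downarrow0}\frac{\wt X_\al(t)}{u(t,t)\log\log1/t}\le1+C_{u,\mu}\qquad a.s.,
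\]
where $C_{u,\mu}\le|\mu|$. The case $\mu=0$, $\al=1/2$ is the Gaussian law required in Theorem \ref{A}, and $f(t)\le|\mu|u(t,t)$. We apply Remark \ref{general}, with $T_l$ the rationals in $(0,1/l)$, and find that the upper limit is exactly $1$ for all $\al$ and $\mu$.

\section{Permanental random variables and $M$-matrices}\label{s2}

In this section $T$ is finite and $K=A^{-1}$, where $A$ is an $M$-matrix. We write $A=D-Q$, where $D$ is the diagonal part of $A$ and $Q=\{q_{i,j}\}\ge0$. We denote by $\xi_\bb$ a gamma variable with shape $\bb$ and scale $1$, so that $X_{\al,j}$ has the law of $K_{j,j}\xi_\al$.

We use the following standard facts; see \cite{BP,DMM}. The principal minors of $A$ and $K$ are positive, and $D^{-1}Q$ has spectral radius less than $1$. For $R\subset T$ and positive diagonal $D_1,D_2$, the matrices $A+S$, $A_R$, $K_R^{-1}$ and $D_1AD_2$ are $M$-matrices. If the row and column sums of $A$ are non-negative, then
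\begin{equation}\label{maxp}
K_{i,j}\le K_{i,i}\wedge K_{j,j}.
\end{equation}
It is clear from (\ref{def}) that $D_1D_2X_\al$ has kernel $D_1KD_2$, and that the indices add when independent vectors with the same kernel are added.

The identity $KA=I$ gives $K_R^{-1}K_{R,T\setminus R}=Q_{R,T\setminus R}A_{T\setminus R}^{-1}\ge0$, and there is a transposed version of this. Hence (\ref{adm}) passes from a set to its subsets, and non-negative combinations of the rows of an $M$-kernel satisfy the second inequality in (\ref{adm}). For a potential density $U$, $U_T^{-1}\one\ge0$ by \cite[Lemma A.1]{MRnec}. For symmetric $U$ and excessive $f$, the inequality $U_T^{-1}f_T\ge0$ on intervals is the first assertion of \cite[Theorem 1.2]{MR}. This justifies the statements about admissibility in the Introduction.

Put $z_i=(A_{i,i}+s_i)^{-1}$. The entries of
\[
(A+S)^{-1}=\sum_{n\ge0}\big((D+S)^{-1}Q\big)^n(D+S)^{-1}
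\]
are power series in the $z_i$ with non-negative coefficients. So there are finite positive measures $\mu_{i,j}$ on $\R_+^T$ with
\begin{equation}\label{mu}
(A+S)^{-1}_{i,j}=\int e^{-\langle s,y\rangle}\mu_{i,j}(dy).
\end{equation}
We also note that
\begin{equation}\label{V}
V:=S(I+KS)^{-1}=S-S(A+S)^{-1}S=A\big(K-(A+S)^{-1}\big)A.
\end{equation}

The first lemma is the representation used in \cite{MRnec}.

\begin{lemma}\label{mixture}
One can realize $X_\al$ together with a vector $N$ of non-negative integers so that, given $N$, the $X_{\al,i}$ are independent and distributed as $\xi_{\al+N_i}/A_{i,i}$. When $|T|=2$ the two entries of $N$ are equal.
\end{lemma}

\begin{proof}
We have
\[
|I+KS|^{-\al}=|A|^\al\prod_iz_i^\al\,\exp\Big(\al\sum_{n\ge1}\frac1n\tr\big((D+S)^{-1}Q\big)^n\Big).
\]
The exponential is a power series in the $z_i$ with non-negative coefficients. When $|T|=2$ it is a power series in $z_1z_2$.
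\end{proof}

By a subordinator we mean a L\'evy process with values in $\R_+^T$.

\begin{lemma}\label{rankone}
Suppose that $Ag\ge0$ and $f^\top A\ge0$. Then $\Psi_{g,f}(s)=f^\top Vg$ is the Laplace exponent of a subordinator $Z$. For $t\ge0$, $K+tgf^\top$ is an inverse $M$-matrix, and
\begin{equation}\label{detlemma}
|I+(K+tgf^\top)S|=|I+KS|\,\big(1+t\Psi_{g,f}(s)\big).
\end{equation}
If $X_\al$, $Z$ and $\xi_\al$ are independent, then $X_\al+Z(t\xi_\al)$ is $\al$-permanental with kernel $K+tgf^\top$.
\end{lemma}

\begin{proof}
By (\ref{mu}) and (\ref{V}),
\[
\Psi_{g,f}(s)=\sum_{i,j}(f^\top A)_i(Ag)_j\int\big(1-e^{-\langle s,y\rangle}\big)\mu_{i,j}(dy).
\]
The matrix $K+tgf^\top$ is non-negative, and its inverse $A-t(Ag)(f^\top A)/(1+tf^\top Ag)$ has non-positive off-diagonal entries. Equation (\ref{detlemma}) is the formula for the determinant of a rank one perturbation. It implies the last assertion.
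\end{proof}

In particular, $\wt X_\al$ is stochastically larger than $X_\al$.

\section{Changing the index}

The next lemma is closely related to the Poisson--Dirichlet partition of the local time of a loop soup at a point; see Le Jan \cite{LJ}. What we need is independence from the whole vector.

\begin{lemma}\label{beta}
Let $X_\al$ and $X'_\gamma$ be independent permanental vectors whose kernel is an inverse $M$-matrix $K$. For each $j$, the ratio $B_j=X_{\al,j}/(X_{\al,j}+X'_{\gamma,j})$ has the beta distribution with parameters $(\al,\gamma)$ and is independent of the vector $X_\al+X'_\gamma$.
\end{lemma}

\begin{proof}
Let $R=T\setminus\{j\}$. Schur's formula for $|A+S|$ gives
\[
|I+KS|=|I+A_R^{-1}S_R|\,\big(1+K_{j,j}\Psi(s)\big),
\]
where
\[
\Psi(s)=s_j+\sum_{i,k\in R}q_{j,i}\big(A_R^{-1}-(A_R+S_R)^{-1}\big)_{i,k}\,q_{k,j}.
\]
By (\ref{mu}) for $A_R$, $\Psi$ is the exponent of a subordinator $Z$ with $Z_j(t)=t$. Let $X^0_\al$ and $X^1_\gamma$ have kernel $A_R^{-1}$ on $R$ and vanish at $j$. Take these vectors, $Z$, $\xi_\al$ and $\xi'_\gamma$ to be independent. Then we can realize the pair as
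\[
X_\al=X^0_\al+Z(K_{j,j}\xi_\al),\qquad
X'_\gamma=X^1_\gamma+Z\big(K_{j,j}(\xi_\al+\xi'_\gamma)\big)-Z(K_{j,j}\xi_\al).
\]
The sum involves the gamma variables only through $\xi_\al+\xi'_\gamma$, which is independent of $B_j=\xi_\al/(\xi_\al+\xi'_\gamma)$.
\end{proof}

\begin{lemma}\label{index}
Let $X_\al$ have an $M$-kernel $K$, and set $\Lambda_\al=\limsup_jX_{\al,j}/\phi_j$. Neither the essential supremum nor the essential infimum of $\Lambda_\al$ depends on $\al$.
\end{lemma}

\begin{proof}
Let $\al<\bb$, so that $\Lambda_\al$ is stochastically smaller than $\Lambda_\bb$. Fix $u>0$ and $0<\theta<1$. Let $p>0$ be the probability that a beta variable with parameters $(\al,\bb-\al)$ exceeds $\theta$.

On a finite set $T$ write $X_\bb=X_\al+X'_{\bb-\al}$, and let $J$ be the first index that maximizes $X_{\bb,j}/\phi_j$. By Lemma \ref{beta},
\[
P\Big(\max_T\frac{X_{\al,j}}{\phi_j}>\theta u\Big)\ge\sum_{j\in T}P(J=j,\ X_{\bb,j}>u\phi_j,\ B_j>\theta)
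=p\,P\Big(\max_T\frac{X_{\bb,j}}{\phi_j}>u\Big).
\]
Let $T$ increase to $[l,\infty)$, and then let $l\to\infty$. We obtain
\begin{equation}\label{transfer}
P(\Lambda_\al\ge\theta u)\ge p\,P(\Lambda_\bb>u).
\end{equation}
This proves the statement about the essential supremum. Note that $p$ does not depend on $K$.

Now suppose that $\Lambda_\bb>u$ almost surely. For $n\ge0$ let $v_n=n1_{[1,n]}$. Let $P^{(n)}$ be the law, at either index, whose density with respect to the original law is proportional to $\exp(-\langle v_n,X\rangle)$. On a finite $T\supset[1,n]$ this law is permanental, and its kernel is the inverse of the $M$-matrix $K_T^{-1}+\mathrm{diag}(v_n)$. By absolute continuity $P^{(n)}(\Lambda_\bb>u)=1$. Hence (\ref{transfer}) gives
\begin{equation}\label{unif}
P^{(n)}(\Lambda_\al\ge\theta u)\ge p\qquad\mbox{for all }n.
\end{equation}

Let $\Phi_n$ be the Laplace transform of $X_\al$ under $P^{(n)}$. Let $\nu$ be the L\'evy measure of the infinitely divisible vector $\{X_{\al,j},j\in T\}$. For $n\ge1$, the ratio $\Phi_{n-1}/\Phi_n$ is, on $T\supset[1,n]$, the Laplace transform of the law with L\'evy measure
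\[
\big(e^{-\langle v_{n-1},y\rangle}-e^{-\langle v_n,y\rangle}\big)\nu(dy).
\]
These laws are consistent in $T$, so there are independent non-negative sequences $W_1,W_2,\ldots$ with these Laplace transforms. For $n\ge j$ the $j$-th diagonal entry of the kernel under $P^{(n)}$ is at most $1/n$, and so $\Phi_n\to1$. Therefore $X^{(n)}=\sum_{k>n}W_k$ has Laplace transform $\Phi_n$.

The events $E_n=\{\limsup_jX^{(n)}_j/\phi_j\ge\theta u\}$ decrease, and their intersection is a tail event for $\{W_k\}$. By (\ref{unif}) and Kolmogorov's zero-one law it has probability one. Thus $P(E_0)=1$, that is, $\Lambda_\al\ge\theta u$ almost surely.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}\label{s4}

In place of (\ref{cond}) we use two inequalities of Slepian type. Inequalities of this type for permanental vectors were introduced by Eisenbaum \cite{E} and extended by Ding and Anantharam \cite{DA}. We prove the ones that we need by differentiating a Laplace transform, following the method of Royen \cite{Roy}.

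\begin{lemma}\label{invert}
Let $\Phi_0$ and $\Phi_1$ be the Laplace transforms of distribution functions $F_0$ and $F_1$ on $\R_+^T$. Suppose that they are joined by a family $\Phi_t$, $0\le t\le 1$, with
\[
\frac{\partial}{\partial t}\Phi_t(s)=\sum_{i\ne j}s_is_jL_{i,j}(t,s),
\]
where $L_{i,j}$ is continuous and each $L_{i,j}(t,\cdot)$ is the Laplace transform of a finite positive measure. Then $F_1\ge F_0$.
\end{lemma}

\begin{proof}
For strictly positive $s$,
\[
\int e^{-\langle s,x\rangle}(F_1-F_0)(x)\,dx=\frac{\Phi_1(s)-\Phi_0(s)}{\prod_ks_k}
=\sum_{i\ne j}\Big(\prod_{k\ne i,j}\frac1{s_k}\Big)\int_0^1L_{i,j}(t,s)\,dt.
\]
The right-hand side is the Laplace transform of a positive measure. By uniqueness $F_1\ge F_0$ almost everywhere, and by right continuity this holds everywhere.
\end{proof}

\begin{lemma}\label{slepian}
Let $(g,f)$ be admissible for an inverse $M$-matrix $U$ on a finite set $T$. Let $\al>0$ and $x\in\R_+^T$.
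\begin{itemize}
\item[(i)] Suppose that $U$ is symmetric, and set $h_j=(f_jg_j)^{1/2}$. Then $(h,h)$ is admissible, and the vector $X^h_\al$ with kernel $U+hh^\top$ satisfies
\[
P(\wt X_{\al,j}\le x_j,\ j\in T)\ge P(X^h_{\al,j}\le x_j,\ j\in T).
\]
\item[(ii)] Whether or not $U$ is symmetric,
\[
P(\wt X_{\al,j}\le x_j\wt U_{j,j},\ j\in T)\ge P(X_{\al,j}\le x_jU_{j,j},\ j\in T).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Write $U^{-1}=A=D-Q$.

(i) By the Cauchy--Schwarz inequality, $(Qh)_i\le((Qf)_i(Qg)_i)^{1/2}\le A_{i,i}h_i$. So $(h,h)$ is admissible. Set
\[
\Psi_t=t\Psi_{g,f}+(1-t)\Psi_{h,h},\qquad\Phi_t=|I+US|^{-\al}(1+\Psi_t)^{-\al}.
\]
By (\ref{detlemma}), $\Phi_0$ and $\Phi_1$ are the Laplace transforms of $X^h_\al$ and $\wt X_\al$. We have
\[
\frac{\partial\Phi_t}{\partial t}=\al\,|I+US|^{-\al}(1+\Psi_t)^{-\al-1}(\Psi_{h,h}-\Psi_{g,f}).
\]
Since $\Psi_t$ is the exponent of a subordinator, $(1+\Psi_t)^{-\al-1}$ is the Laplace transform of its value at an independent time $\xi_{\al+1}$. By (\ref{V}) and the symmetry of $A+S$,
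\[
\Psi_{h,h}-\Psi_{g,f}=\frac12\sum_{i\ne j}s_is_j(A+S)^{-1}_{i,j}\Big((f_ig_j)^{1/2}-(f_jg_i)^{1/2}\Big)^2.
\]
In view of (\ref{mu}), Lemma \ref{invert} applies.

(ii) We may assume that $g$ and $f$ are strictly positive, since we can add $\ep U\one$ to $g$ and $\ep U^\top\one$ to $f$ and let $\ep\to0$. Set $G_{i,j}=U_{i,j}/(g_if_j)$. The inverse of $G$ is $\{f_iA_{i,j}g_j\}$, which has non-negative row and column sums. By Lemma \ref{rankone},
\[
K(t)_{i,j}=\frac{G_{i,j}+t}{(G_{i,i}+t)^{1/2}(G_{j,j}+t)^{1/2}}
\]
is an inverse $M$-matrix. Its diagonal entries are $1$, and its derivative $\dot K(t)$ is non-negative by (\ref{maxp}). Moreover $K(0)$ and $K(1)$ are kernels of $\{X_{\al,j}/U_{j,j}\}$ and $\{\wt X_{\al,j}/\wt U_{j,j}\}$. For $\Phi_t=|I+K(t)S|^{-\al}$, (\ref{V}) gives
\[
\frac{\partial\Phi_t}{\partial t}=-\al\Phi_t\tr\big(\dot K(t)S(I+K(t)S)^{-1}\big)
=\al\Phi_t\sum_{i\ne j}s_is_j\dot K(t)_{j,i}\big(K(t)^{-1}+S\big)^{-1}_{i,j}.
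\]
Lemma \ref{invert} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By (\ref{gauss}) and the symmetry of $\eta$, $\limsup_j\eta_j^2/(2\phi_j)=1$ almost surely. By Lemma \ref{index}, $\limsup_jX_{\al,j}/\phi_j=1$ almost surely for all $\al$. The lower bound in (\ref{concl}) now follows from Lemma \ref{rankone}.

Suppose that $h_j^2=f_jg_j=o(\phi_j)$, and let $\chi$ be a standard normal variable independent of $\eta$. By Lemma \ref{slepian} (i), for $u>1$,
\[
P\Big(\sup_{j\ge l}\frac{\wt X_{1/2,j}}{\phi_j}>u\Big)\le P\Big(\sup_{j\ge l}\frac{(\eta_j+h_j\chi)^2}{2\phi_j}>u\Big),
\]
and the right-hand side tends to $0$ as $l\to\infty$. This is the upper bound in (\ref{concl}) for $\al=1/2$. Lemma \ref{index}, applied to $\wt U$, extends it to all $\al$.

Conversely, suppose that $f_jg_j\ge a\phi_j$ for some $a>0$ and infinitely many $j$. For these $j$, $P(\wt X_{\al,j}>2\phi_j)\ge P(a\xi_\al>2)>0$. By Fatou's lemma the upper limit is at least $2$ with positive probability.
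\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{index} the hypothesis holds for every $\bb>0$. The lower bound follows from Lemma \ref{rankone}.

Let $f_jg_j\le aU_{j,j}$ for all $j$. Fix $t>0$, $u>1$ and $\bb>\al$. On a finite set, couple $X_\al\le X_\bb$, and take $Z$, $\xi_\al$ and $\xi_\bb$ independent of them and of each other. Then $X_\al+Z(\xi_\al)\le X_\bb+Z(t\xi_\bb)$ unless $\xi_\al>t\xi_\bb$. The first of these vectors has the law of $\wt X_\al$. The second has kernel $U+tgf^\top$, whose diagonal entries are at most $(1+at)U_{j,j}$. By Lemma \ref{slepian} (ii),
\[
P\Big(\sup_{j\ge l}\frac{\wt X_{\al,j}}{\phi_j}>(1+at)u\Big)\le P\Big(\sup_{j\ge l}\frac{X_{\bb,j}}{\phi_j}>u\Big)+P(\xi_\al>t\xi_\bb).
\]
Let $l\to\infty$ and then $\bb\to\infty$. We find that the upper limit in (\ref{concl}) is at most $(1+at)u$ almost surely. Finally let $t\downarrow0$ and $u\downarrow1$.
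\end{proof}

\section{The diagonal of the inverse of a kernel}

In this section $K=A^{-1}$ is an inverse $M$-matrix on a finite set $T$, with $K_{j,j}=1$ for all $j$. Set
\[
\de(i,j)=(1-K_{i,j}K_{j,i})^{1/2}=\Big(\frac12E(\zeta_i-\zeta_j)^2\Big)^{1/2}.
\]
This is a metric on $T$, bounded by $1$. For $i\in R\subset T$ set
\[
\ka(i,R)=(K_R^{-1})_{i,i}.
\]
By Lemma \ref{mixture}, $1/\ka(i,R)$ is the scale of the independent gamma variable at $i$ when $X_\al$ is observed on $R$. Lower bounds for $\max X_{\al,j}$ thus require upper bounds for $\ka$. Note that $\ka(i,\{i\})=1$ and $\ka(i,\{i,j\})=\de(i,j)^{-2}$.

\begin{lemma}\label{kappa}
\begin{itemize}
\item[(i)] $\ka(i,R)$ is increasing in $R$, and $\ka(i,R\cup R')\le\ka(i,R)+\ka(i,R')$ for $i\in R\cap R'$.
\item[(ii)] Let $w\in R$, $i\ne w$ and $\de=\de(i,w)$. If $\ka(w,R)\le1/(2\de^2)$, then $i\notin R$ and $\ka(i,R\cup\{i\})\le2/\de^2$.
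\end{itemize}
\end{lemma}

\begin{proof}
The matrix $K_R^{-1}$ is a Schur complement of $A$. Expanding it gives
\[
(K_R^{-1})_{i,j}=A_{i,i}1_{\{i=j\}}-e_{i,j}(R),\qquad
e_{i,j}(R)=\sum_{n\ge0}\ \sum_{k_1,\ldots,k_n\notin R}\frac{q_{i,k_1}q_{k_1,k_2}\cdots q_{k_n,j}}{A_{k_1,k_1}\cdots A_{k_n,k_n}},
\]
where the term with $n=0$ is $q_{i,j}$. So $e_{i,j}(R)$ is decreasing in $R$. Comparing term by term,
\[
e_{i,i}(R)+e_{i,i}(R')\le e_{i,i}(R\cup R')+e_{i,i}(\{i\}).
\]
This proves (i).

In (ii), $i\in R$ would imply $\ka(w,R)\ge\de^{-2}$, so $i\notin R$. Let $R'=R\cup\{i\}$. By comparison with the set $\{i,w\}$, we have $\ka(w,R')\ge\de^{-2}$ and $e_{w,i}(R')e_{i,w}(R')\le\de^{-4}$. Taking one more Schur complement,
\[
\frac1{2\de^2}\ge\ka(w,R)=\ka(w,R')-\frac{e_{w,i}(R')e_{i,w}(R')}{\ka(i,R')}\ge\frac1{\de^2}-\frac1{\de^4\ka(i,R')}.
\]
Hence $\ka(i,R')\le2/\de^2$.
\end{proof}

The next lemma is the main estimate. It is a substitute for Foster's theorem on electrical networks \cite{F}. The trace inequality in its proof is of the same kind as the comparison, due to Doyle and Steiner \cite{DS}, of the commute times of a chain and its symmetrization.

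\begin{lemma}\label{foster}
If $\de(i,j)\ge a$ for all distinct $i,j\in R$, then
\[
\sum_{i\in R}\big(\ka(i,R)-1\big)\le\frac{2|R|}{a^2}.
\]
\end{lemma}

\begin{proof}
We may take $R=T$. Since $\sum_jq_{i,j}K_{j,i}=A_{i,i}K_{i,i}-1$, it suffices to show that every inverse $M$-matrix satisfies
\begin{equation}\label{fost}
\sum_{i\ne j}q_{i,j}K_{j,i}\Big(1-\frac{K_{i,j}K_{j,i}}{K_{i,i}K_{j,j}}\Big)\le2|T|.
\end{equation}
The left-hand side does not change when $A$ is replaced by $D_1AD_2$, with $D_1,D_2$ positive and diagonal. Taking $D_1=\mathrm{diag}(K^\top\one)$ and $D_2=\mathrm{diag}(K\one)$, we may assume that $A$ has strictly positive row and column sums. (The diagonal of $K$ need no longer be $1$.) By (\ref{maxp}), and since $1-xy\le(1-x)+(1-y)$ on $[0,1]^2$,
\[
K_{j,i}\Big(1-\frac{K_{i,j}}{K_{i,i}}\,\frac{K_{j,i}}{K_{j,j}}\Big)\le(K_{i,i}-K_{i,j})+(K_{j,j}-K_{j,i}).
\]
Let $P=(A+A^\top)/2$. Both $\sum_jq_{i,j}$ and $\sum_jq_{j,i}$ are less than $A_{i,i}$, so the left-hand side of (\ref{fost}) is at most
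\[
2\sum_iA_{i,i}K_{i,i}-\sum_{i\ne j}q_{i,j}(K_{i,j}+K_{j,i})=2\tr(PK).
\]
The matrix $P$ is strictly diagonally dominant and hence positive definite. Write $A=P^{1/2}(I+J)P^{1/2}$, with $J$ antisymmetric. The eigenvalues of $J$ are purely imaginary, and therefore $\tr(PK)=\tr(I+J)^{-1}\le|T|$.
\end{proof}

\section{Proof of Theorem \ref{C}}\label{s6}

In this section $C$ and $c$ are absolute constants, and $C_\al$ and $c_\al$ depend only on $\al$. All of them may change from line to line. We use the norm
\[
\|Y\|=\inf\{r>0:E\exp(Y^2/r^2)\le2\}
\]
and the following union bound. Suppose that $\|Y_v\|\le1$ and $\pi_v>0$ for $v$ in a countable set, with $\sum_v\pi_v\le1$. Then $W=(\log(1+\sum_v\pi_ve^{Y_v^2}))^{1/2}$ satisfies
\begin{equation}\label{union}
EW\le2\qquad\mbox{and}\qquad|Y_v|\le W+(\log1/\pi_v)^{1/2}\quad\mbox{for all }v.
\end{equation}

\begin{lemma}\label{gamma}
Let $e_\bb=\xi_\bb^{1/2}-\bb^{1/2}$.
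\begin{itemize}
\item[(i)] $\|e_\bb\|\le C$ for all $\bb>0$.
\item[(ii)] $P(e_\bb\ge x)\ge c_\al e^{-4x^2}$ for all $\bb\ge\al$ and $x\ge0$.
\item[(iii)] There is an absolute constant $C_0$ such that $\|X_{\al,i}^{1/2}-X_{\al,j}^{1/2}\|\le C_0\de(i,j)$ whenever $K$ has unit diagonal.
\end{itemize}
\end{lemma}

\begin{proof}
The Chernoff exponent of $\xi_\bb$ at $u$ is $u-\bb-\bb\log(u/\bb)\ge(u^{1/2}-\bb^{1/2})^2$. Hence $P(|e_\bb|>x)\le2e^{-x^2}$, which gives (i).

The density of $e_\bb$ at $x\ge0$ is
\[
\frac{2\bb^{\bb-1/2}e^{-\bb}}{\Gamma(\bb)}\Big(1+\frac x{\sqrt\bb}\Big)^{2\bb-1}e^{-2x\sqrt\bb-x^2}\ge\frac{c_\al e^{-2x^2}}{1+x/\sqrt\al},
\]
by Stirling's formula and the inequality $\log(1+z)\ge z-z^2/2$. Integration over $[x,x+1]$ gives (ii).

For (iii) we apply Lemma \ref{mixture} to the set $\{i,j\}$. Given $N$, the increment is $\de(i,j)$ times the difference of two independent copies of $e_{\al+N_i}$. So (iii) follows from (i).
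\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{C}]
Let $\si_j=K_{j,j}^{1/2}$. The vector $\wh X_j=X_{\al,j}/\si_j^2$ has the kernel $K_{i,j}/(\si_i\si_j)$, which has unit diagonal. Let $\de$ be the metric of this kernel. Then
\[
E(\zeta_i-\zeta_j)^2=(\si_i-\si_j)^2+2\si_i\si_j\de(i,j)^2.
\]
Set $G_j=X_{\al,j}^{1/2}-\al^{1/2}\si_j$. For $\si_i\le\si_j$ write
\[
G_i-G_j=\si_i(\wh X_i^{1/2}-\wh X_j^{1/2})+(\si_i-\si_j)(\wh X_j^{1/2}-\al^{1/2}).
\]
By Lemma \ref{gamma}, $\|G_i-G_j\|\le C(E(\zeta_i-\zeta_j)^2)^{1/2}$. For any process with this property, generic chaining and Talagrand's majorizing measure theorem \cite{T87} give
\[
P\Big(\max_{i,j}|G_i-G_j|>C(m+x\si)\Big)\le2e^{-x^2},\qquad x\ge0;
\]
see \cite[Theorems 8.5.5 and 8.6.1]{Ver}. For a fixed $k$ we have
\[
\max_jX_{\al,j}^{1/2}\le\al^{1/2}\si+|G_k|+\max_{i,j}|G_i-G_j|
\]
and $E|G_k|\le C\si$. The first inequality in (\ref{mm}) follows.
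\end{proof}

For the lower bound we climb a tree of well separated sets, moving at each step to the point where $X_\al$ is largest. Such trees go back to Talagrand \cite{T87}. Ding, Lee and Peres \cite{DLP} use them for the local times of reversible chains. The next lemma estimates the gain from one step.

\begin{lemma}\label{step}
Let $Y_i=b_i\xi_{\bb_i}^{1/2}$, $1\le i\le n$, be independent, with $\bb_i\ge\al$ and $0<a/5\le b_i\le b$. Then for all real $y$,
\[
E\Big(y-\frac2n\sum_{i=1}^n|Y_i-y|+\frac a{20}(\log4n)^{1/2}-\max_iY_i\Big)_+\le C_\al b.
\]
\end{lemma}

\begin{proof}
Write $Y_i=y_i+b_ie_i$, where $y_i=b_i\bb_i^{1/2}$ and $e_i$ has the law of $e_{\bb_i}$. Let $J$ consist of $\lceil n/2\rceil$ indices with the largest $y_i$. At least $n/2$ of the $y_i$ do not exceed $\min_Jy_i$, and so
\[
\min_Jy_i\ge y-\frac2n\sum_i|y_i-y|\ge y-\frac2n\sum_i|Y_i-y|-\frac{2b}n\sum_i|e_i|.
\]
Fix $k\in J$. Then $\max_Jb_ie_i\ge(a/5)(\max_Je_i)_+-b|e_k|$. Let $x=(\log4n)^{1/2}/4$. Since $\max_iY_i\ge\min_Jy_i+\max_Jb_ie_i$, the positive part in the statement is at most
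\[
\frac{2b}n\sum_i|e_i|+b|e_k|+bx\,1_{\{\max_Je_i<x\}}.
\]
By Lemma \ref{gamma} its expectation is at most $Cb+bx\exp(-c_\al n^{3/4})\le C_\al b$.
\end{proof}

Suppose now that $K$ has unit diagonal. Fix an absolute constant $\ep>0$ with
\begin{equation}\label{eps}
\ep\le\frac16,\qquad\frac{2C_0\ep}{1-\ep}\le\frac1{40}.
\end{equation}
A \emph{splitting} of $H\subset T$ consists of a number $a>0$, an integer $n\ge2$, subsets $H_1,\ldots,H_n$ of $H$, and points $w_l\in H_l$, such that
\[
\de(w_l,w_{l'})\ge a\quad(l\ne l'),\qquad\diam H_l\le\ep a.
\]
Each $H_l$ is a proper subset of $H$. So we can define $F(H)=0$ when $|H|=1$, and recursively
\begin{equation}\label{F}
F(H)=\max\Big\{a(\log n)^{1/2}+\min_lF(H_l)\Big\},
\end{equation}
where the maximum is over the splittings of $H$. Clearly $F$ is increasing in $H$. The next lemma is Talagrand's partition argument \cite{T92}. We include the proof because we need this particular form.

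\begin{lemma}\label{tal}
$E\max_{j\in T}|\zeta_j|\le C(F(T)+1)$.
\end{lemma}

\begin{proof}
Let $\theta=\ep/4$, and let $\mathcal B(t,r)$ be the closed ball for $\de$. We construct nested partitions $\mathcal P_k$ of $T$ into cells of diameter at most $\theta^k$, starting with $\mathcal P_0=\{T\}$.

Given $B\in\mathcal P_k$, set $D_1=B$ and $a=\theta^{k+1}/2$. As long as $D_l$ is not empty, choose $t_l\in D_l$ to maximize $F(D_l\cap\mathcal B(t,\theta^{k+2}))$ over $t\in D_l$, and set
\[
H_l=D_l\cap\mathcal B(t_l,\theta^{k+2}),\qquad B_l=D_l\cap\mathcal B(t_l,a),\qquad D_{l+1}=D_l\setminus B_l.
\]
The sets $B_l$ are the cells of $\mathcal P_{k+1}$ inside $B$. We call $l$ the label of $B_l$. The numbers $F(H_l)$ decrease in $l$, and for $l\ge2$ the sets $H_1,\ldots,H_l$ with the points $t_1,\ldots,t_l$ form a splitting of $B$. Hence
\[
F(B)\ge a(\log l)^{1/2}+F(H_l),\qquad l\ge1.
\]
A cell $B'\in\mathcal P_{k+2}$ inside $B_l$ lies in $D_l\cap\mathcal B(t,\theta^{k+2})$ for any $t\in B'$. So $F(B')\le F(H_l)$.

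Let $B^k(j)$ be the cell of $\mathcal P_k$ that contains $j$, and let $l_k(j)$ be its label. We have shown that
\[
\tfrac12\theta^{k+1}(\log l_{k+1}(j))^{1/2}\le F(B^k(j))-F(B^{k+2}(j)).
\]
Therefore $\sum_{k\ge1}\theta^k(\log l_k(j))^{1/2}\le4F(T)$.

Choose a point in each cell, and let $j_0$ be the point chosen in $T$. The increment of $\zeta$ between the points chosen in $B^{k-1}(j)$ and $B^k(j)$ has norm at most $C\theta^{k-1}$. Give $B^k(j)$ the weight $\prod_{i=1}^k(2l_i(j))^{-2}$. The weights of all the cells with $k\ge1$ add up to at most $\sum_{k\ge1}(\pi^2/24)^k<1$. The cells are eventually single points, so by (\ref{union}), for all $j$,
\[
|\zeta_j-\zeta_{j_0}|\le C\sum_{k\ge1}\theta^{k-1}\Big(W+\sum_{i=1}^k\big(2\log2l_i(j)\big)^{1/2}\Big)\le C(W+1+F(T)).\qedhere
\]
\end{proof}

\begin{lemma}\label{climb}
If $K$ has unit diagonal, then $E\big(F(T)/40-\max_jX_{\al,j}^{1/2}\big)_+\le C_\al$.
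\end{lemma}

\begin{proof}
\emph{The tree.} We construct a finite, non-random tree. Its nodes are triples $v=(w,H,R)$, with $H,R\subset T$ and $w\in H\cap R$, such that
\begin{equation}\label{inv}
i\notin R\quad\mbox{and}\quad\ka(i,R\cup\{i\})\le\frac2{\de(i,w)^2}\qquad\mbox{for all }i\in H\setminus\{w\}.
\end{equation}
Here $w$ is the current point and $R$ is the set of points observed so far. The root is $(w,T,\{w\})$ for an arbitrary $w$. It satisfies (\ref{inv}).

A node with $|H|=1$ is a leaf. Otherwise choose a splitting of $H$ that attains the maximum in (\ref{F}). Denote its parameters by $a=a_v$ and $n=n_v$, and put $b_v=\diam H$. Let $\Gamma_0=\{w_1,\ldots,w_n\}$ and
\[
\Gamma=\Gamma_v=\{i\in\Gamma_0:\ \de(i,w)\ge a/2,\ \ka(i,\Gamma_0)\le1+8/a^2\}.
\]
At most one point fails the first condition. By Lemma \ref{foster}, at most $n/4$ points fail the second. Hence $|\Gamma|\ge3n/4-1\ge n/4$. By (\ref{inv}), $\Gamma$ is disjoint from $R$. By (\ref{inv}), Lemma \ref{kappa} (i) and the fact that $a\le1$, every $i\in\Gamma$ satisfies
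\begin{equation}\label{kb}
\frac1{b_v^2}\le\ka(i,\{i,w\})\le\ka(i,R\cup\Gamma)\le\ka(i,R\cup\{i\})+\ka(i,\Gamma_0)\le\frac{17}{a^2}.
\end{equation}
The children of $v$ are the triples $(w_l,H_l,R\cup\Gamma)$ with $w_l\in\Gamma$. Since $\diam H_l\le\ep a$ and $34\ep^2\le1$, it follows from (\ref{kb}) and Lemma \ref{kappa} (ii) that they satisfy (\ref{inv}).

\emph{One step.} Put $Y_j=X_{\al,j}^{1/2}$. For a node $v=(w,H,R)$ that is not a leaf, set
\[
\Delta_v=\frac1{|\Gamma_v|}\sum_{i\in\Gamma_v}|Y_i-Y_w|,\qquad
\Xi_v=\Big(Y_w-2\Delta_v+\frac{a_v}{20}(\log n_v)^{1/2}-\max_{i\in\Gamma_v}Y_i\Big)_+.
\]
Apply Lemma \ref{mixture} on $R\cup\Gamma_v$, and condition on $N$ and on $\{Y_j,j\in R\}$. By (\ref{kb}), the variables $Y_i$, $i\in\Gamma_v$, then satisfy the hypotheses of Lemma \ref{step}, with $b_i=\ka(i,R\cup\Gamma_v)^{-1/2}$. Taking $y=Y_w$ and using $4|\Gamma_v|\ge n_v$, we get
\begin{equation}\label{Xi}
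E(\Xi_v\mid Y_j,\ j\in R)\le C_\al b_v.
\end{equation}

\emph{The path.} Start at the root. From each node move to the child whose point has the largest value of $Y$, with ties broken by a fixed rule. This gives a random path $v_0,\ldots,v_\tau$ that ends at a leaf. Write $a_k,b_k,n_k,\Delta_k,\Xi_k$ for the quantities at $v_k$, $k<\tau$. We have $a_k\le b_k$ and $b_{k+1}\le\ep a_k$. Hence
\begin{equation}\label{decay}
b_k\le\ep^k,\qquad b_k\le\ep^{k-i}a_i\quad(i<k).
\end{equation}
By (\ref{F}),
\[
\Sigma:=\sum_{k<\tau}a_k(\log n_k)^{1/2}\ge F(T).
\]
Adding the increments of $Y$ along the path, and using $Y\ge0$ at the root, we obtain
\begin{equation}\label{tele}
\max_jY_j\ge\frac{\Sigma}{20}-2\sum_{k<\tau}\Delta_k-\sum_{k<\tau}\Xi_k.
\end{equation}
Whether the path visits the node $(w,H,R)$ is determined by $\{Y_j,j\in R\}$. So by (\ref{Xi}) and (\ref{decay}),
\begin{equation}\label{Xisum}
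E\sum_{k<\tau}\Xi_k\le C_\al\sum_{k\ge0}\ep^k\le C_\al.
\end{equation}

It remains to bound the $\Delta_k$. By Lemma \ref{gamma} (iii), $\|\Delta_v\|\le C_0b_v$ for each fixed $v$. Give a node of depth $k$ the weight $2^{-k-1}\prod_un_u^{-1}$, where $u$ runs over its strict ancestors. These weights add up to at most $1$. By (\ref{union}),
\[
\Delta_k\le C_0b_k\Big(W+(k+1)^{1/2}+\sum_{i<k}(\log n_i)^{1/2}\Big).
\]
Therefore, by (\ref{decay}) and (\ref{eps}),
\[
2\sum_{k<\tau}\Delta_k\le C(W+1)+\frac{2C_0\ep}{1-\ep}\,\Sigma\le C(W+1)+\frac\Sigma{40}.
\]
Together with (\ref{tele}) and (\ref{Xisum}), this proves the lemma.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{C}]
For kernels with unit diagonal the bound follows from Lemmas \ref{tal} and \ref{climb}. Let $c$ be the constant obtained in this case.

In general, let $\si_j=K_{j,j}^{1/2}$ and consider those of the sets
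\[
T_k=\{j:2^{-k-1}\si<\si_j\le2^{-k}\si\},\qquad k\ge0,
\]
that are not empty. Let $m_k=E\max_{T_k}|\zeta_j|$. By Gaussian concentration, $\max_{T_k}|\zeta_j|$ has variance at most $4^{-k}\si^2$. Hence $m\le\max_km_k+2\si$. Choose $k$ with $m_k\ge m-2\si$, and set
\[
\wh m=E\max_{T_k}\frac{|\zeta_j|}{\si_j},\qquad\wh M=\max_{T_k}\frac{X_{\al,j}^{1/2}}{\si_j}.
\]
Then $m_k\le2^{-k}\si\wh m$ and $\max_TX_{\al,j}^{1/2}\ge2^{-k-1}\si\wh M$. By the case of unit diagonal,
\[
E\Big(\frac c2m-\max_TX_{\al,j}^{1/2}\Big)_+\le c\si+2^{-k-1}\si\,E(c\wh m-\wh M)_+\le C_\al\si.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{D}}\label{s7}

By Gaussian concentration, (\ref{mm}) also holds with $|\zeta_j|$ in place of $X_{\al,j}^{1/2}$ and $c=C=C_\al=1$. So what we deduce from (\ref{mm}) applies to $|\zeta|$ as well.

(i) If $\sup_jU_{j,j}=\infty$, the one-dimensional distributions show that both sequences are unbounded almost surely. Otherwise let $\si^2=\sup_jU_{j,j}$, and let $m_T=E\max_T|\zeta_j|$. Apply (\ref{mm}) as $T$ increases to $\N$. If $m_T$ stays bounded, then $E\sup_jX_{\al,j}^{1/2}<\infty$. If $m_T\to\infty$, then
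\[
P\Big(\sup_jX_{\al,j}^{1/2}\le\frac{cm_T}2\Big)\le\frac{2C_\al\si}{cm_T}\to0.
\]

(ii) The sequence $\{X_{\al,j}/\phi_j\}$ has kernel $U_{j,k}/(\phi_j\phi_k)^{1/2}$, and the Gaussian sequence attached to this kernel is $\{\zeta_j/\phi_j^{1/2}\}$. The pair $(g/\phi^{1/2},f/\phi^{1/2})$ is admissible for it. So we may assume that $\phi\equiv1$. Set
\[
m_l=E\sup_{j\ge l}|\zeta_j|,\qquad\si_l=\sup_{j\ge l}\wt U_{j,j}^{1/2},
\]
and note that $\si_l\to0$. If $m_1=\infty$, then by (i) and Lemma \ref{rankone} both upper limits are infinite almost surely. Otherwise let $m_\infty=\lim_lm_l$. In (\ref{mm}) let $T$ increase to $[l,\infty)$, and then let $l\to\infty$. By Fatou's lemma,
\begin{equation}\label{lim}
\limsup_j|\zeta_j|=m_\infty,\qquad cm_\infty\le\limsup_jX_{\al,j}^{1/2}\le Cm_\infty\qquad a.s.
\end{equation}
Thus $\lambda=m_\infty^2$, and the lower bound in (\ref{twosided}) follows from Lemma \ref{rankone}.

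For the upper bound let $\wt\zeta$ be attached to $\wt U$, and let $\wt m_l=E\sup_{j\ge l}|\wt\zeta_j|$. Set
\[
d(i,j)^2=U_{i,i}+U_{j,j}-2(U_{i,j}U_{j,i})^{1/2},
\]
and define $\wt d$ in the same way from $\wt U$. Since $1-\rho\le1-\rho^2\le2(1-\rho)$ for $0\le\rho\le1$,
\[
d(i,j)^2\le E(\zeta_i-\zeta_j)^2\le2d(i,j)^2,
\]
and likewise for $\wt d$ and $\wt\zeta$. Let $h_j=(f_jg_j)^{1/2}$. By the Cauchy--Schwarz inequality,
\[
(\wt U_{i,j}\wt U_{j,i})^{1/2}\ge(U_{i,j}U_{j,i})^{1/2}+h_ih_j,
\]
so that $\wt d(i,j)^2\le d(i,j)^2+(h_i-h_j)^2$. Hence the increments of $\wt\zeta$ are dominated in $L^2$ by those of $\sqrt2(\zeta_j+h_j\chi)$, where $\chi$ is an independent standard normal variable. The Sudakov--Fernique inequality gives
\[
\wt m_l\le\si_l+2E\sup_{j\ge l}\wt\zeta_j\le\si_l+2\sqrt2\,(m_l+\si_l).
\]
Thus $\lim_l\wt m_l\le2\sqrt2\,m_\infty$. The upper bound in (\ref{twosided}) now follows from (\ref{lim}) applied to $\wt U$.\qed

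\end{document}
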